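# The longest shortest-weight path in a random regular graph: second-order terms and limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Put i.i.d. weights on the edges of a random $d$-regular graph. For exponential weights, Amini and Peres found the first-order asymptotics of the largest number of edges on a shortest-weight path, both from a fixed vertex and over all pairs. We determine the $\log\log n$ corrections and the asymptotic distributions of both quantities. The all-pairs maximum has a discretized Gumbel law, and the single-source maximum has a randomly shifted one. The results hold for every non-atomic weight distribution on $(0,\infty)$, with no moment assumption.

## 1. Introduction

Fix $d\ge3$ and put $b=d-1$. Let $G$ be a uniform simple $d$-regular graph on $[n]$, with $dn$ even. Give its edges independent weights distributed as a non-atomic random variable $X>0$. A *geodesic* is a path of minimum weight between its endpoints, and $\operatorname{dist}$ denotes weighted distance. Let

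* $H_0$ be the largest number of edges of a geodesic starting at vertex $1$;
* $H_1$ be the largest number of edges of any geodesic.

### Previous results

For exponential weights, Amini and Peres [4] proved that $H_s/\log n\to\alpha_s$ in probability for $s=0,1$, where $\alpha_s>\frac{d-1}{d-2}$ solves
$$\alpha\log\Big(\frac{d-2}{d-1}\alpha\Big)-\alpha+\frac1{d-2}=s.\tag{1}$$
Their upper bound is $\alpha_s(\log n+\log\log n)$ and their lower bound is $(\alpha_s-o(1))\log n$. To my knowledge these are the best bounds known.

On the complete graph with exponential weights, Addario-Berry, Broutin and Lugosi [1] located the analogue of $H_1$ to within $O(\log\log n)$. The analogue of $H_0$ there is the height of a random recursive tree, which is $e\log n-\frac32\log\log n+O_{\mathbb P}(1)$ by [2]. For sparse graphs with general weights, limit laws are known for the geodesic between two *typical* vertices [6, 8, 10].

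### The new result

Rescaling the weights does not change geodesics, so we normalize $b\,\mathbb Ee^{-X}=1$. Put $\psi(t)=\log(b\,\mathbb Ee^{-tX})$. For $s\in\{0,1\}$, let $\theta_s$ maximize $-\psi(t)/(t+s)$ over $t>1$, and set
$$\beta_s=-\psi(\theta_s),\qquad \mu_s=-\psi'(\theta_s)=\frac{\beta_s}{\theta_s+s},\qquad \alpha_s=\frac1{\mu_s}.$$

The maximizer exists. Indeed, if $a=\operatorname{ess\,inf}X$, then $\psi(t)+at$ is $o(t)$, and it tends to $-\infty$ because $a$ is not an atom. So the ratio vanishes at $t=1$, tends to $a$, and exceeds $a$ for large $t$. The maximizer is unique because $(t+s)\psi'(t)-\psi(t)$ is strictly increasing.

Let $\mathbb T$ be the rooted $d$-regular tree with i.i.d. weights distributed as $X$. Write $|x|$ for the generation of $x$ and $V(x)$ for its weighted distance from the root. Put $\widetilde V(x)=\theta_0V(x)-\beta_0|x|$. The limits
$$W=\lim_{j\to\infty}\sum_{|x|=j}e^{-V(x)},\qquad Z=\lim_{j\to\infty}\sum_{|x|=j}\widetilde V(x)e^{-\widetilde V(x)}$$
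exist in $(0,\infty)$ almost surely (see Sections 2 and 5). Define
$$m_0=\alpha_0\log n-\frac{3}{2\beta_0}\log\log n,\qquad m_1=\alpha_1\log n-\frac1{2\beta_1}\log\log n .$$

**Theorem 1.** There are constants $\Lambda_0,\Lambda_1\in(0,\infty)$, depending only on $d$ and the law of $X$, such that
$$\sup_{k\in\mathbb Z}\big|\mathbb P(H_s<k)-\Phi_s(k-m_s)\big|\longrightarrow0\qquad(s=0,1),$$
where
$$\Phi_0(y)=\mathbb E\exp\big(-\Lambda_0\,ZW^{-\theta_0}e^{-\beta_0y}\big),\qquad \Phi_1(y)=\exp\big(-\Lambda_1e^{-\beta_1y}\big).$$
In particular, $H_s=m_s+O_{\mathbb P}(1)$.

The constants $\Lambda_s$ are obtained as limits, not in closed form.

For exponential weights, $\psi(t)=\log\frac{d-1}{1+(d-2)t}$. Hence $\theta_s=\alpha_s-\frac1{d-2}$ and $\beta_s=\log\big(\frac{d-2}{d-1}\alpha_s\big)$, and the identity $\alpha_s\beta_s=\theta_s+s$ is exactly (1). So Theorem 1 contains the theorem of [4], which we do not use. For example, on the random cubic graph with exponential weights,
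$$H_1=2e\log n-\tfrac12\log\log n+O_{\mathbb P}(1).$$

### Method

As in [1, 4], we look for paths that are unusually light for their length. The paths that matter have weight $\log n+O(1)$, and such a path is a geodesic with probability of constant order. Lemma 3 computes this probability. Lemma 4 is used to exclude heavier geodesics without any tail assumption. We then treat $H_1$ by counting one representative of each cluster of long geodesics. We treat $H_0$ by reducing it to the minimum of a perturbed branching random walk, to which the results of Aïdékon [3] and Madaule [11] apply.

## 2. Preliminaries

Paths are self-avoiding, and a *$j$-path* or *$j$-geodesic* has $j$ edges. At most $2b^j$ $j$-paths start at any vertex. Almost surely, paths with different edge sets have different weights. Subpaths of geodesics are geodesics, so $H_s\ge k$ exactly when a $k$-geodesic of the relevant kind exists.

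"Whp" means with probability tending to one. Constants $c,C>0$ may change from line to line. Put
$$\ell=\lfloor\log^2n\rfloor,\qquad \rho=\lfloor(\log n)^{1/4}\rfloor .$$
When $s$ is fixed, we drop it from $\theta_s,\beta_s,\mu_s$.

### Random walk estimates

Let $S_j$ be a sum of $j$ independent weights. By Markov's inequality,
$$b^j\,\mathbb P(S_j\le t)\le\min\{e^t,\ e^{2t+j\psi(2)}\},\qquad\text{where }\psi(2)<0.\tag{2}$$
Under $\mathbb Q$, let the weights be i.i.d. with law $be^{\beta-\theta x}\mathbb P(X\in dx)$. This law is non-atomic and has mean $\mu$, variance $\sigma^2\in(0,\infty)$, and an exponential moment. For $f\ge0$,
$$b^j\,\mathbb Ef(X_1,\dots,X_j)=e^{-\beta j}\,\mathbb E_{\mathbb Q}\big[e^{\theta S_j}f(X_1,\dots,X_j)\big].\tag{3}$$
Stone's local limit theorem [13] states that, for each bounded interval $I$ and uniformly in $t$,
$$\sqrt j\,\mathbb Q(S_j\in t+I)=\frac{|I|}{\sigma\sqrt{2\pi}}e^{-(t-j\mu)^2/(2\sigma^2j)}+o(1).$$
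Summing over unit intervals gives, for all $j\ge0$ and all $t$,
$$b^j\,\mathbb P(S_j\le t)=e^{-\beta j}\,\mathbb E_{\mathbb Q}[e^{\theta S_j};S_j\le t]\le \frac{Ce^{\theta t-\beta j}}{\sqrt{j+1}}.\tag{4}$$
Chernoff's bound gives
$$\mathbb Q(|S_j-j\mu|>k^{2/3})\le2e^{-ck^{1/3}}\qquad(j\le k).\tag{5}$$

### The tree

For $x\in\mathbb T$, define $W(x)$ like $W$, using the subtree rooted at $x$ and distances from $x$. For $x$ other than the root, $W(x)$ is the limit of a $b$-ary multiplicative cascade. Since $\psi(q)<0$ for all $q>1$, the cascade converges in every $L^q$, by Kahane and Peyrière [9]. So $W(x)$ has mean one and all moments. The probability $p=\mathbb P(W(x)=0)$ satisfies $p=p^b$ and $p<1$, so $p=0$. Hence $W$ is also positive, with all moments.

By (2), there is $c>0$ with
$$\mathbb P\big(\min_{|x|=j}V(x)\ge cj\big)\to1\qquad(j\to\infty).\tag{6}$$

### Reduction to the configuration model

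In the configuration model each vertex has $d$ half-edges, and the half-edges are paired uniformly. Conditioned on being simple, the resulting graph is uniform. To handle this conditioning we prove a slightly more general statement.

**Proposition 2.** There are $\Lambda_0,\Lambda_1\in(0,\infty)$ with the following property. Let $U_0\not\ni1$ be a vertex set of bounded size, and condition the configuration model on some prescribed pairs among the half-edges at $U_0$. Along any sequence of $n\to\infty$ and integers $k$ with $k-m_s\to y\in\mathbb R$, we have $\mathbb P(H_s<k)\to\Phi_s(y)$.

*Proof of Theorem 1 from Proposition 2.* Let $Y$ count the cycles of length one or two in the unconditioned model. It is classical [7, §2.4] that $\mathbb E\binom Yr\to\lambda^r/r!$ with $\lambda=(d^2-1)/4$. The $r$-sets of cycles that are not vertex-disjoint, or that touch vertex $1$, contribute $o(1)$ to this expectation. So if $k-m_s\to y$, Proposition 2 gives
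$$\mathbb E\Big[\mathbf 1_{\{H_s<k\}}\binom Yr\Big]\to\Phi_s(y)\frac{\lambda^r}{r!}.$$
By the Bonferroni inequalities, $\mathbb P(H_s<k,\,Y=0)\to\Phi_s(y)e^{-\lambda}$, while $\mathbb P(Y=0)\to e^{-\lambda}$. Uniformity in $k$ follows by taking subsequences and using monotonicity, since $\Phi_s$ is a continuous distribution function. ∎

From now on, $G$, $\mathbb P$, $k$ and $y$ are as in Proposition 2. Such sequences exist with $y$ arbitrarily large and with $y$ arbitrarily negative: take a subsequence along which the fractional part of $m_s$ converges.

## 3. Two lemmas on the configuration model

An *exposure* consists of a vertex set $U\supseteq U_0$, some pairs among its half-edges (including the prescribed ones), and the weights of those pairs. It may be fixed in advance or found by exploring. Given an exposure, the other half-edges are paired uniformly and the new edges receive fresh weights.

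A *bridge* is a path of between $1$ and $\ell$ unexposed edges whose ends lie in $U$ and whose interior vertices lie outside $U$. We write $w(\pi)$ for the weight of a path $\pi$.

**Lemma 3.** The following hold conditionally on an exposure with $|U|\le n^{1/10}$, uniformly over such exposures.

(a) The expected number of bridges between two given vertices with weight at most $t$ is at most $Ce^t/n$.

(b) Whp, every path of weight at most $\frac32\log n$ has fewer than $\ell$ consecutive unexposed edges and contains at most one bridge.

(c) Fix $r$ and $M$. Let $\mathcal A_1,\dots,\mathcal A_r\subseteq U$ be disjoint sets of vertices, each vertex having exactly $b$ unpaired half-edges. Give these vertices *offsets* $a_v\ge5\log\log n$ such that $\omega_i:=\sum_{v\in\mathcal A_i}e^{-a_v}\le M$. For $i<j$ put
$$\Delta_{ij}=\min\{a_v+w(\pi)+a_{v'}:\ \pi\text{ a bridge from }v\in\mathcal A_i\text{ to }v'\in\mathcal A_j\}-\log n .$$
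Then, uniformly in these data and in $x_{ij}\in[-\infty,M]$,
$$\mathbb P(\Delta_{ij}>x_{ij}\text{ for all }i<j)=\exp\Big(-\kappa\sum_{i<j}\omega_i\omega_je^{x_{ij}}\Big)+o(1),\qquad \kappa=\frac b{d|\psi'(1)|}.$$

Part (c) is a conditional form of the limit laws for typical distances in [6, 12]. Poisson approximation of light paths is also the approach of [8, 10].

*Proof.* Any $j\le2\ell$ specified disjoint new pairs are all present with probability $(1+o(1))(dn)^{-j}$. So if $v,v'$ have $f,f'$ unpaired half-edges, the expected number of $j$-edge bridges between them is
$$(1+o(1))\,ff'\,b^{j-1}/(dn).\tag{7}$$
This remains true for $|U|\le2n^{1/10}$. The key renewal theorem, applied to the probability law $be^{-x}\mathbb P(X\in dx)$, gives
$$\frac1d\sum_{j\ge1}b^{j+1}\mathbb P(S_j\le t)\sim\kappa e^t\qquad(t\to\infty).\tag{8}$$
In particular the left side is at most $Ce^t$ for all $t$. This proves (a).

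For (b), by (2) the expected number of unexposed $\ell$-paths of weight at most $\frac32\log n$ is at most $2n^4e^{\ell\psi(2)}=o(1)$. Two bridges on one path have disjoint edges and disjoint interiors. The expected number of such pairs with total weight at most $\frac32\log n$ is at most $C|U|^4\ell^2n^{-2}n^{3/2}=o(1)$.

For (c), consider a potential bridge $\pi$ from $v\in\mathcal A_i$ to $v'\in\mathcal A_j$. Let $I_\pi$ indicate that $\pi$ is present and that $w(\pi)\le\log n+x_{ij}-a_v-a_{v'}$. Put $p_\pi=\mathbb EI_\pi$ and $N=\sum I_\pi$.

For every $\varepsilon>0$, the two sides of (8) differ by at most $\varepsilon e^t+C_\varepsilon$ for all $t$. The terms with more than $\ell$ edges are negligible by (2). Since $|U|^2=o(n)$, it follows that
$$\mathbb EN=\kappa\sum_{i<j}\omega_i\omega_je^{x_{ij}}+o(1).$$

We use the Chen–Stein bound [5, Theorem 1.B]. If $N_\pi$ is coupled with $N$ and has the law of $N-1$ given $I_\pi=1$, then the total variation distance between $N$ and a Poisson variable of the same mean is at most $\sum p_\pi\mathbb E|N-N_\pi|$.

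To construct the coupling, force the pairs of $\pi$ one at a time, each time pairing the two displaced partners with each other. Give $\pi$ weights from their conditional law, and give the other new edges fresh weights. This produces the conditional law, and it preserves every edge that uses no half-edge of $\pi$.

Say that $\pi'$ *meets* $\pi$ if they share a half-edge or an interior vertex. Let $N'$ be the sum of the original $I_{\pi'}$ over those $\pi'$ that do not meet $\pi$. Then $N'\le\min(N,N_\pi)$, and for these $\pi'$ we have $\mathbb E[I_{\pi'}\mid I_\pi=1]=(1+o(1))p_{\pi'}$. Hence
$$\mathbb E|N-N_\pi|\le o(1)+\sum_{\pi'\text{ meets }\pi}p_{\pi'}+\sum_{\pi'\ne\pi\text{ meets }\pi}\mathbb E[I_{\pi'}\mid I_\pi=1].$$
In the first sum, bridges sharing an end with $\pi$ contribute $O(\max_v e^{-a_v})$ by (a). Those sharing an interior vertex contribute $O(\ell^2/n)$ by symmetry.

For the second sum, add $\pi$ to the exposure. A path $\pi'$ with ends $v,v'$ then consists of stretches of $\pi$ and $q\ge1$ bridges of the enlarged exposure. It is determined by $v$, $v'$ and the list of these bridges, whose total weight is at most $\log n+M-a_v-a_{v'}$.

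If $q=1$, then $v$ or $v'$ is an end of $\pi$, because $\pi'$ meets $\pi$. By (a), these paths contribute $O(\ell^2\max_v e^{-a_v})=o(1)$. If $q\ge2$, each bridge has $O(\ell^3)$ choices of ends and length. By the count behind (7) and by (2), these paths contribute at most
$$\sum_{v,v'}\sum_{q\ge2}(C\ell^3/n)^q\,ne^{M-a_v-a_{v'}}=o(1).$$
All these bounds are uniform in $\pi$, so $\mathbb P(N=0)=e^{-\mathbb EN}+o(1)$. ∎

For distinct $u,v\notin U_0$, expose the two balls of graph radius $\rho$ around them. Whp these are disjoint trees avoiding $U_0$. Apply (c) to their two sets of leaves, with distances to the centres as offsets; (6) shows that this is allowed. With $W'$ an independent copy of $W$, we get
$$\limsup_n\mathbb P(\operatorname{dist}(u,v)>\log n+A)\le\mathbb E\exp(-\kappa e^AWW')\xrightarrow[A\to\infty]{}0.\tag{9}$$
The next lemma turns this qualitative estimate into an exponential one.

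**Lemma 4.** For all $\varepsilon,\eta\in(0,1)$ there are constants $A_*,C$, a random set of *good* vertices, and an event $\Gamma$, such that the following hold for large $n$. We have $\mathbb P(\Gamma)\ge1-\eta$, and vertex $1$ is good on $\Gamma$. Moreover, take any exposure $\mathcal E$ leaving at least $dn/2$ half-edges unpaired, any vertex $u$, and any set $\mathcal Y$ of $L$ vertices each having an unpaired half-edge. Then

(a) $\mathbb P(u\text{ is good and }\operatorname{dist}(u,\mathcal Y)>\log n+A_*\mid\mathcal E)\le\varepsilon^L$;

(b) $\mathbb P(\Gamma\text{ holds and no vertex of }\mathcal Y\text{ is good}\mid\mathcal E)\le C\varepsilon^L$.

*Proof.* Call $u$ *$(T,\delta)$-central* if at most $\delta n$ vertices are at distance more than $T$ from it. We claim that for fixed $B>0$ and $\delta\in(0,1/3)$, and large $n$,
$$\mathbb P\big(u\text{ is }(T,\delta)\text{-central},\ \operatorname{dist}(u,\mathcal Y)>T+B\mid\mathcal E\big)\le\big(\mathbb P(X>B)+\sqrt{3\delta}\big)^L.\tag{10}$$

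Explore as follows. As long as some vertex within distance $T$ of $u$ in the exposed graph has an unpaired half-edge, choose a uniform partner for that half-edge and reveal the weight. Before starting, select one unpaired half-edge at each vertex of $\mathcal Y$, and sample the weight to be used if it is chosen as a partner. Mark it if this weight is at most $B$. Let $r$ be the number of marks.

On the event in (10), the exploration ends with at most $\delta dn$ unpaired half-edges, and it never pairs a marked one. When $m$ half-edges remain, the next step avoids the marked ones with probability at most $e^{-r/m}$. The number $m$ falls in steps of two from at least $dn/2$ to at most $\delta dn$, so $\sum1/m\ge\frac12\log\frac1{3\delta}$. Given the marks, the event therefore has probability at most $(3\delta)^{r/2}$. Averaging over the binomial variable $r$ proves (10).

Choose $\delta,B$ with $\mathbb P(X>B)+\sqrt{3\delta}\le\varepsilon$. Next choose $\delta'\le\delta$ and $B'$ so that $\varepsilon'=\mathbb P(X>B')+\sqrt{3\delta'}$ satisfies $2(\varepsilon')^{\delta/2}\le\varepsilon$. Put $T=\log n+A'$. Let $\Gamma$ be the event that vertex $1$, and all but at most $\delta n/4$ other vertices, are $(T,\delta')$-central. By (9) and Markov's inequality, $\mathbb P(\Gamma)\ge1-\eta$ if $A'$ is large. Call a vertex good if it is $(T+B',\delta)$-central, and put $A_*=A'+B'+B$. Then (a) follows from (10).

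If no vertex of $\mathcal Y$ is good, more than $\delta nL$ pairs $(o,v)\in[n]\times\mathcal Y$ have distance greater than $T+B'$. So at least $\delta n/2$ vertices $o$ are that far from at least $\delta L/2$ vertices of $\mathcal Y$. On $\Gamma$, at least $\delta n/4$ of these $o$ are $(T,\delta')$-central. By (10) and a union bound over subsets of $\mathcal Y$, the conditional expected number of such central $o$ is at most $n2^L(\varepsilon')^{\delta L/2}\le n\varepsilon^L$. Markov's inequality gives (b) with $C=4/\delta$. ∎

We will apply Lemma 4 after exposing a single path. Since $d\ge3$, all its vertices outside $U_0$ keep an unpaired half-edge. Discarding the vertices in $U_0$ costs only a constant factor.

## 4. All pairs

In this section $s=1$. Thus
$$\beta=(\theta+1)\mu,\qquad \log n=\mu k+O(\log k),\qquad n^{1+\theta}e^{-\beta k}\sim e^{-\beta y}\sqrt{\mu k}.\tag{11}$$

**Lemma 5.** We have
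$$\lim_{A\to\infty}\limsup_n\mathbb P(\text{some $k$-geodesic has weight}>\log n+A)=0.$$
Also, $\limsup_n\mathbb P(H_1\ge k)<1$ if $y$ is large enough.

*Proof.* Fix $\eta$, and apply Lemma 4 with $\sqrt\varepsilon\,be^\beta\le\frac12$. By Lemma 4(b), the probability that $\Gamma$ holds and some $k$-path has no good vertex is at most $Cn(b\varepsilon)^k=o(1)$.

Consider a geodesic $v_0,\dots,v_k$ of weight more than $\log n+A$, with first good vertex $v_i$. Let $v_i,\dots,v_{k-i'}$ be the longest stretch running forward from $v_i$ with weight at most $\log n+A_*$, and put $j=i+i'$. The other $j$ edges have total weight more than $A-A_*$. The first $i$ vertices are not good, and the last $i'$ vertices are at distance more than $\log n+A_*$ from the good vertex $v_i$.

Given the path and its weights, Lemma 4 shows that these conditions on the vertices hold together with $\Gamma$ with probability at most $C\varepsilon^{\max(i,i')}\le C\varepsilon^{j/2}$. By (4) and (11),
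$$nb^k\,\mathbb P(S_{k-j}\le\log n+A_*)\le Ce^{-\beta y}(be^\beta)^j\sqrt{\frac k{k-j+1}}\le Ce^{-\beta y}(be^\beta)^j\sqrt{j+1}.$$
So the $\limsup$ in the first assertion is at most
$$\eta+Ce^{-\beta y}\sum_{j\ge0}(j+1)^{3/2}2^{-j}\,\mathbb P(S_j>A-A_*),$$
where $C$ and $A_*$ do not depend on $y$ or $A$. Letting $A\to\infty$ and then $\eta\to0$ proves the first assertion. Taking $A=-\infty$ proves the second. ∎

Call a $k$-geodesic a *leader* if no lighter $k$-geodesic shares a vertex with it. Let $N_A$ be the number of unoriented leaders of weight at most $\log n+A$. Leaders are vertex-disjoint. Also, $N_A=0$ exactly when no $k$-geodesic has weight at most $\log n+A$.

**Lemma 6.** For each $A$ there is $c_A\in(0,\infty)$, independent of $y$ and $U_0$, such that $N_A$ converges in law to a Poisson variable of mean $c_Ae^{-\beta y}$.

*Proof.* We compute the factorial moments $\mathbb E(N_A)_r$. Write $x=S_k-\log n$, and define a measure on sequences of $k$ weights by
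$$d\nu_n=\sqrt k\,e^{\theta x}\mathbf 1_{\{x\le A\}}\,d\mathbb Q .$$
Its mass is bounded, by (4). Let $\mathbb P^*_n$ be the following finite measure. Prescribe $r$ disjoint $k$-paths avoiding $U_0$, give them weights according to $\nu_n^{\otimes r}$, and complete the weighted graph at random.

The expected number of ordered $r$-tuples of disjoint unoriented $k$-paths avoiding $U_0$ is $(1+o(1))(ndb^{k-1}/2)^r$. At most $Ckb^k$ $k$-paths touch $U_0$, so by (4) and (11) tuples containing such a path contribute $O(k/n)$ to the moment. By (3) and (11),
$$\mathbb E(N_A)_r=(\chi e^{-\beta y})^r\,\mathbb P_n^*(\text{all $r$ paths are leaders})+o(1),\qquad\chi=\frac{d\sqrt\mu}{2b}.\tag{12}$$
Let $\gamma=(v_0,\dots,v_k)$ be one of the prescribed paths. We approximate the event that it is a leader by an event involving boundedly many variables.

**Step 1: the weights of $\gamma$ are regular.** By (5), outside $\nu_n$-measure $o(1)$,
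$$\text{for every $j$, each $j$-edge subpath has weight within $k^{2/3}$ of $\mu j$.}\tag{13}$$
By (4), $\nu_n(E)\le C\mathbb Q(E)$ whenever $E$ depends on at most $k/2$ of the weights. Put $\varepsilon=\mu/(2\theta)$. Use the strong law of large numbers for $i\le k/2$, and (13) for $i>k/2$. It follows that, outside a set whose measure tends to zero as $n\to\infty$ and then $M\to\infty$,
$$\text{for every $i$, the first $i$ weights and the last $i$ weights each sum to within $\varepsilon i+M$ of $\mu i$.}\tag{14}$$
In Steps 2 and 3 we condition on weights satisfying (13) and (14) for all $r$ paths.

**Step 2: competitors differ from $\gamma$ only near its ends.** A *rival* is a $k$-path that is lighter than $\gamma$ and shares a vertex with it. Apply Lemma 3(b) to the exposure consisting of the $r$ paths and $U_0$. Whp every rival contains at most one bridge.

A rival with one bridge consists of that bridge, two exposed stretches, and two unexposed end pieces; the stretches and end pieces may have no edges. Suppose it has $j$ unexposed edges. By (13), their total weight is at most $\mu j+3k^{2/3}$. (A stretch in $U_0$ has bounded length, so it satisfies the lower bound in (13) trivially.) By (7), the expected number of paths of this shape with $j$ unexposed edges is at most $k^Cb^j/n$. Since $\theta\mu<\beta$, (4) shows that the expected number of rivals with one bridge is at most $n^{-1+o(1)}$.

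A rival with no bridge keeps a stretch $v_i,\dots,v_{k-i'}$ of $\gamma$, and replaces the other $j=i+i'$ edges by two unexposed end pieces. For given $j$ there are at most $C(j+1)^2b^j$ such paths. By (14), the new edges of a rival weigh at most $(\mu+\varepsilon)j+2M$. By (4) and (11), the expected number of rivals replacing more than $J$ edges is at most
$$Ce^{2\theta M}\sum_{j>J}(j+1)^2e^{-\mu j/2}.\tag{15}$$

Now expose the balls of graph radius $\rho$ around all $2r$ endpoints. Whp every new edge leads to a new vertex. Then the exposed component $F$ containing $\gamma$ is a tree. Write $w_F$ for weighted distance in $F$.

An *$R$-variant* is a $k$-path in $F$ from a vertex within $R$ edges of $v_0$ to a vertex within $R$ edges of $v_k$. We have shown that all rivals are $2J$-variants, outside a set whose $\mathbb P_n^*$-measure tends to zero as $n\to\infty$ and then $J\to\infty$.

**Step 3: deciding which variants are geodesics.** Fix $R\ge2J$. Let $\mathcal D^-$ be the set of vertices of $F$ exactly $R$ edges from $v_0$, other than $v_R$. For $z\in\mathcal D^-$, let $\mathcal A_z$ be the set of leaves of $F$ beyond $z$, with offsets $w_F(z,\cdot)$. Define $\mathcal D^+$ and its sets of leaves in the same way at $v_k$. Let $\Delta_{zz'}$ be as in Lemma 3(c). Say that an $R$-variant from $u$ to $v$ *passes* if
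$$w_F(u,v)-\log n\le w_F(u,z)+\Delta_{zz'}+w_F(z',v)\qquad\text{for all }z\in\mathcal D^-,\ z'\in\mathcal D^+ .$$
Every $R$-variant that is a geodesic passes.

Suppose that a $2J$-variant of weight at most $\log n+A$ passes but is not a geodesic. On the event of Lemma 3(b), there is then a bridge $\pi$ between vertices $p,p'\in F$ with
$$w_F(u,p)+w(\pi)+w_F(p',v)\le\log n+A,$$
such that the $F$-path from $v_0$ to $p$ contains $v_R$, or the $F$-path from $v_k$ to $p'$ contains $v_{k-R}$.

Let $\Sigma_R^-$ be the sum of $e^{-w_F(v_0,p)}$ over those $p\in F$ that have an unpaired half-edge and whose $F$-path from $v_0$ contains $v_R$. Define $\Sigma_R^+$ symmetrically. By Lemma 3(a), the conditional expected number of such bridges is at most
$$Ce^{A+w_F(u,v_0)+w_F(v,v_k)}\big(\Sigma_R^-\Sigma_0^++\Sigma_0^-\Sigma_R^+\big).$$
Since $b\,\mathbb Ee^{-X}=1$, averaging over the weights off $\gamma$ and using (14) gives
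$$\mathbb E\Sigma_R^\pm\le C\sum_{i\ge R}e^{M-(\mu-\varepsilon)i}.$$
For fixed $J$ there are boundedly many pairs $(u,v)$, and the exponential prefactor is tight. So, outside a set whose measure tends to zero as $n\to\infty$ and then $R\to\infty$, a $2J$-variant of weight at most $\log n+A$ passes exactly when it is a geodesic.

Call $\gamma$ an *$R$-leader* if it passes and no lighter $R$-variant passes. Lighter $R$-variants are rivals, so Steps 2 and 3 give
$$\lim_{R\to\infty}\limsup_n\mathbb P_n^*\big(\{\gamma\text{ is a leader}\}\,\triangle\,\{\gamma\text{ is an $R$-leader}\}\big)=0.\tag{16}$$

**Step 4: the limit for fixed $R$.** Whether $\gamma$ is an $R$-leader is determined by $x$, the weights within $R$ edges of its ends, and the $\Delta_{zz'}$. Define a measure $\nu$ on these data by taking the following ingredients independently:

* $x$ has density $(\sigma\sqrt{2\pi})^{-1}e^{\theta x}\mathbf 1_{\{x\le A\}}$;
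* the weights on $\gamma$ have law $\mathbb Q$, and the other weights have the law of $X$;
* $\Delta_{zz'}=\log\big(E_{zz'}/(\kappa W_zW_{z'})\big)$, where the $E_{zz'}$ are independent standard exponentials and the $W_z$ are independent $b$-ary cascade limits.

Under $\mathbb P_n^*$, the data of the $r$ paths converge weakly to $\nu^{\otimes r}$. For $x$ and the weights on $\gamma$, this is Stone's theorem applied to the middle $k-2R$ weights; here we use $\log n-\mu k=o(\sqrt k)$, and (4) controls the tail $x\to-\infty$. For the $\Delta_{zz'}$ it is Lemma 3(c), applied to all $r$ paths at once, together with (6).

Ties in the defining inequalities have $\nu$-measure zero. So the measure of the event that all $r$ paths are $R$-leaders tends to $q_R^r$, where $q_R=\nu(\gamma\text{ is an $R$-leader})$. By (12) and (16),
$$\lim_{R\to\infty}\limsup_n\big|\mathbb E(N_A)_r-(\chi q_Re^{-\beta y})^r\big|=0 .$$
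The case $r=1$ shows that $\chi q_R$ is a Cauchy sequence. Call its limit $c_A$. Then $\mathbb E(N_A)_r\to(c_Ae^{-\beta y})^r$ for every $r$, which gives the Poisson limit.

**Step 5: $c_A>0$.** Realize the limiting weights for all $R$ at once on two infinite $d$-regular trees, each with a ray of $\mathbb Q$-weights representing one end of $\gamma$. Let $\mathcal L$ be the event that no variant is lighter than $\gamma$. It does not involve $x$.

By the strong law and (15), for large $J$ there is probability at least $\frac12$ that no lighter variant replaces more than $J$ edges. With positive probability, no lighter variant replaces at most $J$ edges. For this it suffices that the first $J$ weights on each ray lie below a median of $X$, and that all weights off the rays within $2J$ edges of the roots lie above it. Both events are decreasing in the ray weights and increasing in the other weights. Harris's inequality gives $\mathbb P(\mathcal L)>0$.

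Given $x$, the probability that $\gamma$ does not pass is at most
$$\kappa e^x\Big(\mathbb E\sum_{z\in\mathcal D^-}e^{-w_F(v_0,z)}\Big)^2\le Ce^x\Big(\sum_{i\ge0}(\mathbb E_{\mathbb Q}e^{-X})^i\Big)^2\le C'e^x,$$
uniformly in $R$. Therefore
$$\inf_Rq_R\ge\frac1{\sigma\sqrt{2\pi}}\int_{-\infty}^Ae^{\theta x}\big(\mathbb P(\mathcal L)-C'e^x\big)_+\,dx>0.\qquad∎$$

*Proof of Proposition 2 for $s=1$.* Since $N_A$ increases with $A$, the constants $c_A$ increase to some $\Lambda_1\in(0,\infty]$. Lemmas 5 and 6 give $\mathbb P(H_1<k)\to\exp(-\Lambda_1e^{-\beta y})$. The second assertion of Lemma 5 shows that $\Lambda_1<\infty$. ∎

## 5. Branching random walk estimates

From now on $s=0$, so $\beta=\theta\mu$. On the $b$-ary tree, $\widetilde V$ is a non-lattice branching random walk with
$$\mathbb E\sum_{|x|=1}e^{-\widetilde V(x)}=1,\qquad \mathbb E\sum_{|x|=1}\widetilde V(x)e^{-\widetilde V(x)}=0 .$$
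Each vertex has $b$ children and the steps are bounded below, so all integrability hypotheses of [3, 11] hold. We use the following known results, in which $M_j=\min_{|x|=j}\widetilde V(x)$.

* **(B1)** (Lyons; Biggins and Kyprianou; see [3, §1].) Almost surely, $\sum_{|x|=j}e^{-\widetilde V(x)}\to0$ and $\sum_{|x|=j}\widetilde V(x)e^{-\widetilde V(x)}\to Z'\in(0,\infty)$.
* **(B2)** [3, Theorem 1.1 and §3.1] The sequence $M_j-\frac32\log j$ is tight. For all $j\ge1$ and $z\ge0$, $\mathbb P(M_j\le\frac32\log j-z)\le C(1+z)e^{-z}$.
* **(B3)** [11, Theorem 1.1] The point process $\{\widetilde V(x)-\frac32\log j+\log Z':|x|=j\}$ converges in law for the vague topology, jointly with $Z'$, to a process independent of $Z'$. The limit is obtained from a Poisson process of intensity $\lambda'e^t\,dt$, for some $\lambda'>0$, by replacing each atom $t$ with the translate by $t$ of an independent copy of a fixed point process on $[0,\infty)$.

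Splitting at the first generation shows that (B1) and (B2) also hold on $\mathbb T$, with $Z$ in place of $Z'$. Moreover, for each $R\ge1$,
$$Z=\sum_{|u|=R}e^{-\widetilde V(u)}Z'(u),\tag{17}$$
where the $Z'(u)$ are independent copies of $Z'$. They are independent of the $\sigma$-field $\mathcal F_R$ generated by the first $R$ generations.

**Lemma 7.** For each $j$, let $(\zeta_x)_{|x|=j}$ be i.i.d. real random variables, independent of $\mathcal F_j$, with a fixed law that is bounded above. There is $c_\zeta\in(0,\infty)$ such that, for every real random variable $T$ determined by the weights of $\mathbb T$ and every sequence of numbers $\varepsilon_j\to0$,
$$\mathbb P\Big(\min_{|x|=j}(\widetilde V(x)-\zeta_x)>\tfrac32\log j+T+\varepsilon_j\Big)\to\mathbb E\exp(-c_\zeta Ze^T).$$

*Proof.* First work on the $b$-ary tree. The centred minimum is tight by (B2). Since the marks $\zeta_x$ are bounded above, with probability arbitrarily close to one it is determined by the marked points in a compact window. By (B3) it converges in law to the corresponding minimum for the independently marked limit process.

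In that process, each Poisson atom is displaced by an i.i.d. amount, namely the minimum over its marked cluster. This gives a Poisson process of intensity $c_\zeta e^t\,dt$. So the limiting tail is $\mathbb E\exp(-c_\zeta Z'e^t)$, and tightness forces $0<c_\zeta<\infty$.

On $\mathbb T$, condition on $\mathcal F_R$ and apply this to each subtree rooted in generation $R$. By (17), the lemma holds when $T$ is $\mathcal F_R$-measurable. A general $T$ is a limit in probability of such variables, and monotonicity in $T$ completes the proof. ∎

Put $t_k=\mu k+\frac3{2\theta}\log k$. For fixed $a\in\mathbb R$ and $0\le i\le k$, let
$$\mathcal K_i=\{x:|x|=k-i,\ V(x)\le t_k+a\}.$$
Write $v^{(i)}$ for the ancestor of $v$ that is $i$ generations earlier, and $w(\cdot,\cdot)$ for weighted distance in $\mathbb T$. Define
$$\Theta_L=\sum_{v\in\mathcal K_0}\ \sum_{i=L}^ke^{-w(v,v^{(i)})}\,W(v^{(i)}).$$

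**Lemma 8.** (a) There is $D$, independent of $a$, such that $\max_{i\le k}D^{-i}|\mathcal K_i|$ is tight as $k\to\infty$.

(b) $\Theta_0$ is tight, and $\lim_{L\to\infty}\limsup_k\mathbb P(\Theta_L>\varepsilon)=0$ for every $\varepsilon>0$.

*Proof.* (a) The number $\mu$ is the mean of a non-degenerate law equivalent to that of $X$. So there is $\delta>0$ with $p=\mathbb P(\theta(X-\mu)\le-\delta)>0$.

Let $z\ge1$ and $h=\lceil2z/\delta\rceil$. Suppose that at least $p^{-h}$ vertices of generation $j$ have $\widetilde V\le\frac32\log j+z$. Following one line of descent from each, we see that $M_{j+h}\le\frac32\log j-z$ with conditional probability at least $1-e^{-1}$. So, with $D_0=p^{-1-2/\delta}$, (B2) gives
$$\mathbb P\Big(\#\{|x|=j:\widetilde V(x)\le\tfrac32\log j+z\}>D_0^z\Big)\le C(1+z)e^{-z}.$$
Let $z_0\ge\max(1,\theta a+2)$. For $i\le k/2$, every $x\in\mathcal K_i$ satisfies $\widetilde V(x)\le\frac32\log(k-i)+\beta i+z_0$. Apply the last bound with $z=\beta i+z_0$ and sum over $i$. The sum tends to zero as $z_0\to\infty$. For $i>k/2$, trivially $|\mathcal K_i|\le d^i$. So $D=\max(d,D_0^\beta)$ works.

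(b) Choose $t$ with $\psi(t)\le-1-\log(2D)$, and put $c=1/t$. Then $b^i\mathbb P(S_i\le ci)\le(2D)^{-i}$. Since $W(x)$ has all moments, also $\mathbb P(W(x)>e^{ci/2})\le C(2D)^{-i}$.

Call $x\in\mathcal K_i$ *exceptional* if $W(x)>e^{ci/2}$, or if $x$ has a descendant in generation $k$ within weighted distance $ci$. Conditioning on $\mathcal F_{k-i}$ gives
$$\mathbb P\big(|\mathcal K_i|\le MD^i\text{ and some }x\in\mathcal K_i\text{ is exceptional}\big)\le CM2^{-i}.$$
If $v\in\mathcal K_0$, then $v^{(i)}\in\mathcal K_i$. So on the event $\max_iD^{-i}|\mathcal K_i|\le M$, we have $\Theta_L\le M\sum_{i\ge L}e^{-ci/2}$ outside probability $CM2^{-L}$. With (a), this proves the second assertion. The first follows because $\sum_{x\in\mathcal K_i}W(x)$ is tight for each fixed $i$. ∎

## 6. A single source

Since $k-m_0\to y$, we have
$$\log n=t_k-\mu y+\tfrac3{2\theta}\log\mu+o(1).\tag{18}$$

### Coupling with the tree

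Consider a path of at most $k$ edges starting at the root of $\mathbb T$, or at vertex $1$ of $G$. Call it *low* if, for every $i$, its first $i$ edges weigh at most $\mu i+k^{2/3}$. A vertex of $\mathbb T$ is low if its path from the root is low. By (4), the expected number of low vertices is at most $Cke^{\theta k^{2/3}}=n^{o(1)}$.

For fixed $A$, whp in both $G$ and $\mathbb T$,
$$\text{every $j$-path from the root with $k-\rho\le j\le k$ and weight at most $\log n+A$ is low.}\tag{19}$$
Indeed, by (3), (5) and (18), the expected number of exceptions is at most $e^{O(\rho)-ck^{1/3}}$.

To *expand* a vertex is to reveal its remaining edges and their weights. We will explore $G$ from vertex $1$ and $\mathbb T$ from its root, generation by generation, expanding by the same rule. Each exploration below has $n^{o(1)}$ steps whp. So whp every new edge in $G$ leads to a new vertex outside $U_0$, and we couple the two explorations so that they then agree. We stop, and declare failure, if this does not happen or if $n^{1/10}$ vertices are reached.

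**Lemma 9.** We have
$$\lim_{A\to\infty}\limsup_n\mathbb P(\text{some $k$-geodesic from $1$ has weight}>\log n+A)=0 .$$
Also, $\limsup_n\mathbb P(H_0\ge k)<1$ if $y$ is large enough.

*Proof.* Fix $\eta$, and apply Lemma 4 with $\varepsilon b\max(D,e^\beta)\le\frac12$. Choose $a$ with $\log n+A_*\le t_k+a$ for large $n$. Then choose $M\ge1$ such that, with probability at least $1-\eta$, $|\mathcal K_i|\le MD^i$ for all $i$. This order of choices is legitimate because $D$ does not depend on $a$. By (18), the same $a$ and $M$ work for all $y\ge0$.

Say that a $k$-geodesic from $1$ has *type $L$* if its longest initial segment of weight at most $\log n+A_*$ has $k-L$ edges. Its last $L$ vertices are then at distance more than $\log n+A_*$ from $1$.

By Lemma 4(a), (4) and (18), the probability that $\Gamma$ holds and some type $L>\rho$ occurs is at most
$$C\sum_{L>\rho}\varepsilon^Lb^k\,\mathbb P(S_{k-L}\le\log n+A_*)\le Ck^{3/2}\sum_{L>\rho}(\varepsilon be^\beta)^L=o(1).$$

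For $L\le\rho$, expand the low vertices of generations less than $k-L$. These explorations are stages of a single exploration, so whp none of them fails. On (19), the initial segment of a geodesic of type $L$ is an exposed $(k-L)$-path of weight at most $\log n+A_*$. There are at most $|\mathcal K_L|$ such paths.

Condition on an outcome with at most $MD^L$ such paths. Each has $b^L$ continuations by $L$ steps, indexed by the successive choices of outgoing half-edge. Fix one continuation and expose only that one. With probability $1-O(n^{-1/2})$ it visits only new vertices, and its weight is then distributed as $S_L$. Apply Lemma 4(a) to its $L$ new vertices, and take a union bound. The collision errors sum to $n^{-1/2+o(1)}$. For every $L_0\ge0$ and $A\in[-\infty,\infty)$ we obtain
$$\limsup_n\mathbb P\big(\text{some $k$-geodesic from $1$ has type}\ge L_0\text{ and weight}>\log n+A\big)\le2\eta+M\sum_{L\ge L_0}2^{-L}\,\mathbb P(S_L>A-A_*).$$

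For the first assertion, take $L_0=0$, let $A\to\infty$, and then let $\eta\to0$.

For the second, take $\eta=\frac18$, $A=-\infty$, and $L_0$ so large that the bound is at most $\frac12$ for all $y\ge0$. Up to an event of probability $o(1)$, a geodesic of type $L<L_0$ requires a vertex of $\mathbb T$ in generation $k-L$ with $V\le\log n+A_*$. By (B2) and (18), the $\limsup$ of the probability of this tends to zero as $y\to\infty$. ∎

### The geodesic condition on the tree

Fix an integer $L\ge1$. For $v,z$ in generation $k$, write $z\sim v$ if $z^{(L)}=v^{(L)}$. Take independent standard exponentials $E_z$, independent of $\mathbb T$, and put
$$\xi_z=\log\frac{E_z}{\kappa W(z)},\qquad \tau=\log n-\log W .$$
Say that a vertex $v$ of generation $k$ *survives* if
$$V(v)-\tau\le\min_{z\sim v}\big(\xi_z+w(z,v)\big).$$
Let $p_n(A,L)$ be the probability that some $v$ with $V(v)\le\tau+A$ survives.

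**Lemma 10.** $\displaystyle\lim_{A\to\infty}\limsup_{L\to\infty}\limsup_n\big|\mathbb P(H_0\ge k)-p_n(A,L)\big|=0.$

*Proof.* Fix $A$, and choose $a$ with $\log n+A\le t_k+a$ for large $n$. Expand

* all vertices of generation less than $\rho$;
* all low vertices of generation at most $k-L$;
* all descendants, in generations less than $k+\rho$, of the low vertices of generation $k-L$.

Let $F\subset\mathbb T$ be the resulting weighted tree. Whp it has $n^{o(1)}$ vertices and agrees with the exploration of $G$. Only its leaves have unpaired half-edges.

Let $\mathcal C=\{v\in F:|v|=k,\ V(v)\le\log n+A\}$, so that $\mathcal C\subseteq\mathcal K_0$. By (19), whp $\mathcal C$ represents all $k$-paths from the root of weight at most $\log n+A$, in both $G$ and $\mathbb T$.

Let $\mathcal A_o$ be the set of leaves of $F$ in generations at most $k-L$, with offsets $V(p)$. For $z\in F$ in generation $k$, let $\mathcal A_z$ be the set of its descendants in generation $k+\rho$, with offsets $w(z,p)$. We only use those $z$ with $z^{(L)}\in\mathcal K_L$, and their number is tight. By (6), all these offsets exceed $5\log\log n$ whp.

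In the notation of Lemma 3(c), we have $\omega_z-W(z)\to0$ in probability, simultaneously for these $z$. Also,
$$\sum_{p\text{ leaf of }F}e^{-V(p)}=\mathbb E[W\mid F]\to W\quad\text{in }L^2,$$
because $F$ contains the first $\rho$ generations. By (6), the leaves in generation $k+\rho$ contribute at most $|F|e^{-ck}=o(1)$ to this sum whp. Hence $\omega_o\to W$ in probability.

If the path to $v\in\mathcal C$ is a geodesic of $G$, then
$$V(v)-\log n\le\min_{z\sim v}\big(\Delta_{oz}+w(z,v)\big).\tag{20}$$
Suppose that (20) holds but the path is not a geodesic. On the event of Lemma 3(b), there is then a bridge $\pi$ between leaves $p,p'$ with
$$V(p)+w(\pi)+w(p',v)\le\log n+A,$$
where $p\notin\mathcal A_o$ or $p'$ does not descend from $v^{(L)}$.

For a leaf $p'$, let $h(p')$ be the sum of $e^{-w(p',v)}$ over those $v\in\mathcal C$ for which $p'$ does not descend from $v^{(L)}$. By Lemma 3(a), whp the conditional expected number of such bridges, summed over $v\in\mathcal C$, is at most
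$$Ce^A\Big(|F|^3e^{-ck}+\omega_o\sum_{p'}h(p')\Big).\tag{21}$$

Grouping the leaves by their last common ancestor with $v$ gives $\sum_{p'}h(p')W(p')\le\Theta_L$. Given $F$, the $W(p')$ have mean one and bounded second moment. So the Paley–Zygmund inequality gives, for every $\varepsilon>0$,
$$\mathbb P\Big(\sum_{p'}h(p')>2\varepsilon\Big)\le C\,\mathbb P(\Theta_L>\varepsilon).$$
By Lemma 8(b), (21) tends to zero in probability as $n\to\infty$ and then $L\to\infty$. Up to an error vanishing in this limit, a $k$-geodesic from $1$ of weight at most $\log n+A$ therefore exists exactly when some $v\in\mathcal C$ satisfies (20).

Given $F$, the probability of this last event is computed by inclusion–exclusion over the tight number of $v\in\mathcal C$, using Lemma 3(c). On the tree, given all weights, the variables $\xi_z-\log W$ are independent and
$$\mathbb P(\xi_z-\log W>t\mid\mathbb T)=\exp\big(-\kappa WW(z)e^t\big).$$
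Since $\omega_o-W$ and $\omega_z-W(z)$ tend to zero, replacing $\Delta_{oz}$ by $\xi_z-\log W$ changes the probability by $o(1)$. This replacement turns (20) into the condition that $v$ survives.

It remains to change the cutoff from $\log n+A$ to $\tau+A$. On the event $|\log W|\le A/2$ we have $\log n+A/2\le\tau+A\le\log n+2A$. Apply the above with the cutoffs $A/2$ and $2A$, let $A\to\infty$, and use Lemma 9. ∎

### Proof of Proposition 2 for $s=0$

For $x$ in generation $j=k-L$, put
$$\zeta_x=\theta\max_{v:\ v^{(L)}=x}\Big[\min\Big\{A,\ \min_{z\sim v}\big(\xi_z+w(z,v)\big)\Big\}-w(x,v)\Big].$$
These variables are i.i.d., independent of $\mathcal F_j$, and at most $\theta A$. Their law does not depend on $n$, $y$ or $U_0$.

The event defining $p_n(A,L)$ is $\min_{|x|=j}(\theta V(x)-\zeta_x)\le\theta\tau$. By (18), this is
$$\min_{|x|=j}\big(\widetilde V(x)-\zeta_x\big)\le\tfrac32\log j-\theta\log W-\beta y+\beta L+\tfrac32\log\mu+o(1).$$
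Put $\varphi(c)=\mathbb E\exp(-cZW^{-\theta})$. This function is continuous on $[0,\infty]$, with $\varphi(0)=1$ and $\varphi(\infty)=0$. Lemma 7 gives constants $c_{A,L}$, independent of $y$ and $U_0$, such that
$$1-p_n(A,L)\to\varphi(c_{A,L}e^{-\beta y}).$$
For each $A$, choose a limit point in $[0,\infty]$ of $c_{A,L}$ as $L\to\infty$. Let $\Lambda_0$ be a limit point of these values as $A\to\infty$. By Lemma 10,
$$\mathbb P(H_0<k)\to\varphi(\Lambda_0e^{-\beta y}).$$
The second assertion of Lemma 9 shows that $\Lambda_0<\infty$.

It remains to show that $\Lambda_0>0$. Let $v_*$ minimize $V$ in generation $k$. By (B2) and Lemma 8(b), we can choose $a$ and then $M$, independently of $y$, so that for large $k$ the event
$$\{v_*\in\mathcal K_0,\ \Theta_0\le M,\ W\le M\}$$
has probability at least $\frac34$. On this event, (18) gives $V(v_*)-\tau\le\mu y+C$. Given the weights, the probability that $v_*$ does not survive is then at most
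$$\kappa e^{V(v_*)-\tau}\sum_{z\sim v_*}W(z)e^{-w(z,v_*)}\le\kappa e^{V(v_*)-\tau}\,\Theta_0\le Ce^{\mu y},$$
with $C$ independent of $L$ and $y$. So for sufficiently negative $y$ we have $\liminf_np_n(A,L)\ge\frac12$ for all $A\ge0$ and all $L$. Hence $\varphi(\Lambda_0e^{-\beta y})\le\frac12$, and $\Lambda_0>0$.

This completes the proof of Proposition 2, and so of Theorem 1. ∎
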